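# Three-Dimensional Delaunay Triangulations: Implicit Construction in Subquadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Delaunay triangulation of $n$ points in $\mathbb R^3$ can have $\Theta(n^2)$ tetrahedra, even when the *spread* $\Delta$ (the ratio of the largest to the smallest distance) is $O(n)$. We ask whether these tetrahedra can be counted and searched without being listed.

We show that an exact combinatorial description of all the tetrahedra can be computed in $O(n^{7/4+\varepsilon}\log^{1/4}\Delta)$ expected time, for any constant $\varepsilon>0$. They can then be counted within the same bound. The best one under any semialgebraic measure of constant complexity can be found in $O(n^{27/14+\varepsilon}\log^{1/14}\Delta)$ expected time. Both bounds are truly subquadratic whenever $\Delta\le 2^{n^{1-\gamma}}$ for a constant $\gamma>0$.

The algorithms rest on a new combinatorial bound: a Delaunay triangulation in $\mathbb R^3$ has only $O(n^{3/2+\varepsilon}\sqrt{\log\Delta})$ pairwise edge-disjoint triangles.

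## 1 Introduction

Many geometric algorithms build a Delaunay triangulation, or its dual Voronoi diagram, only to extract one number or one simplex from it. In the plane this takes $O(n\log n)$ time. We study the three-dimensional case:

**Problem 1.** *Given a set $P$ of $n$ points in $\mathbb R^3$, (i) count the Delaunay tetrahedra of $P$; or (ii) find a Delaunay tetrahedron maximizing a given measure $\varphi$.*

Here $\varphi$ may be any symmetric semialgebraic function of four points, of constant description complexity. Examples are the volume, the circumradius, and the radius-edge ratio used in mesh generation. The circumradius leads to the largest empty sphere problem, the spatial version of the largest empty circle problem [15].

Three lines of earlier work bear on Problem 1:

1. The whole triangulation can be built in $O(n^2)$ time, which is optimal in the worst case (see Chazelle [7]). Chan, Snoeyink, and Yap [6] gave an output-sensitive algorithm that takes $O((n+f)\log^2 f)$ time when there are $f$ tetrahedra.

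2. Erickson [10] proved that $f=O(\Delta^3)$, which is subquadratic for $\Delta=o(n^{2/3})$. He also showed [9] that $f$ can be $\Omega(n^2)$ already for $\Delta=O(n)$.

3. Particular subgraphs can be found without the triangulation. Recently, Cheng, Mo, and Ding [8] computed the Euclidean minimum spanning tree in $\mathbb R^3$ in near-linear expected time. Their method searches among pairs of points and does not produce tetrahedra.

The first two lines leave Problem 1 at quadratic time, even for linear spread. Range searching does not apply directly either, because being a Delaunay tetrahedron is a condition on all $n$ points rather than on four of them.

**New results.** We compute all the tetrahedra in a compressed form. A *chord diagram* is a set of chords of a circle, with distinct endpoints given in cyclic order, in which each chord is labeled by a pair of points of $P$. Two crossing chords with labels $e$ and $e'$ *represent* the tetrahedron $e\cup e'$. For example, the quadratic triangulation of $n$ points on two skew lines is represented by one diagram with $n-2$ chords.

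We show that every Delaunay triangulation can be described by chord diagrams and a list of additional tetrahedra, with each tetrahedron appearing exactly once. The description is computed in
$$O(n^{7/4+\varepsilon}\log^{1/4}\Delta)$$
expected time. This solves Problem 1(i) within the same bound, and Problem 1(ii) in $O(n^{27/14+\varepsilon}\log^{1/14}\Delta)$ expected time.

The bounds do depend on the spread, and they give no improvement when $\Delta\ge 2^n$. Integer coordinates of $B$ bits give $\log\Delta=O(B)$, so the dependence disappears into the $n^\varepsilon$ factor whenever $B=n^{o(1)}$.

**New approach.** The proof has two parts.

- **Few edges meet all triangles.** Let $\nu(P)$ be the maximum number of pairwise edge-disjoint Delaunay triangles. Section 2 proves $\nu(P)=O(n^{3/2+\varepsilon}\sqrt{\log\Delta})$. We reduce to triangles stacked above one another. In such a stack, if two corners reuse old vertices across a wide gap, then one of them must move monotonically. An entropy inequality turns this fact into a recurrence.

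- **Most flips need not be visited.** Section 3 sweeps a plane through the Voronoi diagram and discovers a set of $O(n+\nu(P))$ edges containing an edge of every triangle. Almost every tetrahedron then corresponds to two of these edges trading places in a sequence. Such exchanges can be recorded in bulk.

Chan and Hair [5] used monotonicity to cover a quadratic family of triples by few pairs, followed by range searching, in their work on convex polygon containment. Our monotonicity lemma concerns a different configuration and has a different proof. The combination of well-separated pairs [2] with a constant number of Möbius transformations is due to Erickson [10]. Predicting sweep events by linear programming goes back to Seidel [14], and our corridors resemble the streets of Erickson and Nayyeri [11].

**Preliminaries.** We work on the real RAM and call the points of $P$ *sites*. A bar denotes projection to the $xy$-plane. We assume general position: no four sites are coplanar, no five are cospherical, no three have collinear projections, and no two Voronoi vertices have the same height. Logarithms are binary. We freely rescale $\varepsilon$ by constant factors.

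We use three known results.

- **Fact A** [13, Theorem 1.1]. For $0<\varepsilon<1$, every $N$-point metric space $(X,d)$ has a subset of size at least $N^{1-\varepsilon}$ carrying an ultrametric $u$ with $d\le u\le(128/\varepsilon)d$.

- **Fact B** [12, 3]. For $n\le S\le n^2$, an intersection of $n$ halfspaces in $\mathbb R^4$ can be preprocessed in $O(S^{1+\varepsilon})$ expected time so that a query linear function can be optimized over it in $O(n^{1+\varepsilon}/\sqrt S)$ expected time. Ties may be broken by a second linear function.

- **Fact C** [1, Appendix A]. Given two sets of at most $K$ points in $\mathbb R^6$ and a semialgebraic relation of constant complexity, we can decide whether some pair is related in $O(K^{12/7+\varepsilon})$ expected time. (This is the trade-off with preprocessing time $O(S^{1+\varepsilon})$ and query time $O(K^{1+\varepsilon}/S^{1/6})$, at $S=K^{12/7}$.)

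## 2 Edge-Disjoint Triangles

In this section, we bound $\nu(P)$. We first treat triangles that are all close to one equilateral triangle, and then reduce the general case to this one.

### 2.1 Monotonicity in a "Stack"

Let $e_1,e_2,e_3$ be the vertices of an equilateral triangle inscribed in the unit circle of the $xy$-plane. Throughout, $\delta\le\delta_0$ for a sufficiently small absolute constant $\delta_0$. A *$\delta$-stack* is a finite set of pairwise edge-disjoint triangles in which every triangle $\tau$

1. has vertices $a_\tau,b_\tau,c_\tau$ within distance $\delta$ of $e_1,e_2,e_3$ respectively, and
2. is inscribed in a sphere, centered within distance $\delta$ of the origin, that has all other vertices of the stack strictly outside.

The vertices near $e_i$ form *class $i$*. Every subset of a stack is a stack.

Each triangle $\tau$ lies on the graph of an affine function $f_\tau$ whose gradient has length $O(\delta)$. Its projection $\bar\tau$ contains the three points $(1-2\delta)e_i$, and hence the disk of radius $1/3$ about the origin. Define
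$$s(\tau)=f_\tau(0),\qquad y_i(\tau)=f_\tau((1-2\delta)e_i).$$

The radical plane of the two spheres shows that two triangles of a stack can meet only in a common vertex. So the values $s(\tau)$ are distinct, and we order the stack by them. If $\sigma<\tau$, then $f_\sigma\le f_\tau$ on $\bar\sigma\cap\bar\tau$. In particular, *each $y_i$ is nondecreasing along the stack*.

Since $f_\tau-f_\rho$ has constant sign on the disk of radius $1/3$, its gradient has length at most $3|s(\tau)-s(\rho)|$. Let $\zeta(v)$ be the signed vertical distance of a vertex $v$ above the plane of a reference triangle $\rho$. If $v$ is the class-$i$ vertex of $\tau$, then $\bar v$ is within $3\delta$ of $(1-2\delta)e_i$, and so
$$\big|\zeta(v)-(y_i(\tau)-y_i(\rho))\big|\le 9\delta\,|s(\tau)-s(\rho)|. \tag{1}$$

Our first lemma says that two vertices that alternate in a stack lie side by side.

**Lemma 1.** *Let $a,a'$ be distinct class-1 vertices, each of which occurs before some occurrence of the other. Then $d=|\bar a'-\bar a|>0$. After possibly exchanging the names $a$ and $a'$, the following holds: for every class-2 vertex $b$ and class-3 vertex $c$, there are $\beta,\gamma\in[d/2,d]$ with*
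$$(1-\beta)\bar a+\beta\bar b=(1-\gamma)\bar a'+\gamma\bar c .$$

*Proof.* Take $\sigma<\tau$ with $a_\sigma=a$ and $a_\tau=a'$. The point $p=(1-3d)\bar a$ lies in $\bar\sigma$. It also lies in $\bar\tau$, because $p=(1-3d)\bar a'+3dq$ for some $|q|\le1/3$. From $f_\tau(p)\ge f_\sigma(p)$ we see that $a'$ is lower than $a$ by at most $O(\delta d)$. By symmetry, their heights differ by $O(\delta d)$. Thus $d>0$.

Let $o$ and $o'$ be the centers of the spheres of $\sigma$ and $\tau$. By condition 2,
$$(a'-a)\cdot\Big(\frac{a+a'}2-o\Big)\ \ge\ 0\ \ge\ (a'-a)\cdot\Big(\frac{a+a'}2-o'\Big).$$
Both second factors are within $2\delta$ of $e_1$, so $|(a'-a)\cdot e_1|\le2\delta|a'-a|$. Hence the direction of $\bar a'-\bar a$ is within $O(\delta)$ of $\pm(e_2-e_3)/\sqrt3$. Name the vertices so that the sign is positive.

We must solve $\bar a'-\bar a=\beta(\bar b-\bar a)-\gamma(\bar c-\bar a')$. The two vectors on the right are within $2\delta$ of $e_2-e_1$ and $e_3-e_1$. So both $\beta$ and $\gamma$ equal $(1+O(\delta))d/\sqrt3$. ∎

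Call a class *sequential* in a stack if the triangles containing any one vertex of that class are consecutive. This property passes to subsets.

**Lemma 2** (Monotonicity Lemma). *Let $D\ge1$ and $\delta\le 1/(300D)$. Let $W_0,W_1,W_2,Z$ be nonempty subsets of a $\delta$-stack, each entirely before the next, such that*

1. *for every $\tau\in Z$, the vertex $b_\tau$ occurs in $W_0$, and $a_\tau$ occurs in both $W_1$ and $W_2$;*
2. *$s(\max W_2)-s(\min W_0)\le D\,\big(s(\min Z)-s(\max W_2)\big)$.*

*Then class 1 is sequential in $Z$. The same holds after permuting the classes or reversing the order.*

*Proof.* Take $\rho=\max W_2$ as the reference triangle, and subtract constants so that $s(\rho)=y_i(\rho)=0$. Put $\tau_0=\min Z$, $G=s(\tau_0)$, and $\eta=9\delta DG\le0.03\,G$. By (1), the class-$i$ vertex $v$ of any triangle $\tau$ from $\min W_0$ to $\tau_0$ satisfies $|\zeta(v)-y_i(\tau)|\le\eta$.

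The vertex $b_{\tau_0}$ also occurs in $W_0$, and $y_2$ grows by at most $2\eta$ between these two occurrences. Hence $-2\eta\le y_2\le0$ on $W_1$. In the same way, $a_{\tau_0}$ shows that $-2\eta\le y_1\le0$ on $W_2$. Also, every $y_i$ is nonpositive up to $\rho$. Therefore:

- $\zeta(b_\sigma)\ge-3\eta$ for $\sigma\in W_1$, and $\zeta(c_\sigma)\le\eta$ for $\sigma\in W_2$.
- For $\tau\in Z$, we have $-3\eta\le\zeta(a_\tau)\le\eta$ and $\zeta(b_\tau)\le\eta$, since these vertices occur in $W_2$ and $W_0$ respectively.
- For $\tau\in Z$, we have $\zeta(c_\tau)\ge G$, since $s(\tau)\ge G$ is a convex combination of the three values $\zeta(a_\tau),\zeta(b_\tau),\zeta(c_\tau)$.

Any two class-1 vertices of $Z$ satisfy the hypothesis of Lemma 1. Name them $a,a'$ as in that lemma. Take $\sigma\in W_1$ containing $a$, and $\tau\in W_2$ containing $a'$. The projections of the edges $ab_\sigma$ and $a'c_\tau$ cross, and there the second edge is the higher one. Thus
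$$\zeta(a')-\zeta(a)\ \ge\ \beta\big(\zeta(b_\sigma)-\zeta(a)\big)+\gamma\big(\zeta(a')-\zeta(c_\tau)\big)\ \ge\ -8\eta d .$$

Now suppose that $\sigma<\tau$ are triangles of $Z$ with $a_\sigma=a'$ and $a_\tau=a$. This time $ab_\tau$ passes above $a'c_\sigma$. With the corresponding $\beta,\gamma$,
$$\zeta(a')-\zeta(a)\ \le\ \beta\big(\zeta(b_\tau)-\zeta(a)\big)+\gamma\big(\zeta(a')-\zeta(c_\sigma)\big)\ \le\ 4\eta d-(G-\eta)d/2 .$$
Together these give $G\le25\eta$, a contradiction. So in $Z$, all occurrences of $a$ precede all occurrences of $a'$.

The last sentence of the lemma follows from the symmetries of the equilateral triangle and from reflection in the $xy$-plane. ∎

### 2.2 Two Lemmas on Trees

To apply the Monotonicity Lemma, we need wide gaps. Measure the distance between two triangles by $|s(\sigma)-s(\tau)|$. A stack is *$D$-gapped* if every subset $U$ with $|U|\ge2$ has two elements, consecutive in $U$, at distance at least $\operatorname{diam}(U)/D$. An *interval* is a set of consecutive triangles. An interval $U$ is *isolated* if every triangle outside it is at distance at least $\operatorname{diam}(U)/D$ from it.

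**Lemma 3.** *For a $D$-gapped stack of $N\ge m\ge3$ triangles, there is a binary tree of intervals, with the whole stack at the root and each internal node partitioned by its children, such that*

1. *there are at most $8m$ leaves, each with at most $2N/m$ triangles;*
2. *every internal node consists of an isolated node, called its core, and at most one further leaf.*

*Proof.* The whole stack is isolated. Splitting an isolated interval at its largest gap gives two isolated intervals.

An isolated interval $U$ of size at most $2N/m$ becomes a leaf. Otherwise we perform the following *step*. Repeatedly split at the largest gap, set the smaller part aside, and continue in the larger part. Stop at the first interval $U'$ whose split $U'=U_1\cup U_2$ would bring the total set aside above $N/m$.

Then $U=L\cup U'\cup R$ in order, with $|L|+|R|\le N/m$. Give $U$ the children $L$ and $U'\cup R$, and give the latter the children $U'$ and $R$. Make $L$ and $R$ leaves, omitting them if empty. Recurse on the children $U_1,U_2$ of $U'$. Property 2 holds, since $U$ and $U'$ are isolated.

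If $U_1$ or $U_2$ is a leaf, the step puts more than $N/m$ triangles into leaves. There are fewer than $m$ such steps. Every other step spawns two steps. So there are fewer than $2m$ steps in all, and each creates at most 4 leaves. ∎

The next lemma is an inequality of Loomis–Whitney type. Consider a binary tree, and *labels* that each *occur* in some set of leaves. A label is *wide* in a node if it occurs in at least 4 leaves under that node. We write $\mathsf H$ for entropy.

**Lemma 4.** *Let the tree have at most $M\ge4$ leaves. Let $W$ be a random leaf, and let $v_1,v_2,v_3$ be random labels occurring in $W$. Suppose that in every outcome, and for every node $u$ not containing $W$, at most one of $v_1,v_2,v_3$ is wide in $u$. Then*
$$\sum_{i=1}^3\mathsf H(W\mid v_i)\le\log M+O(\log\log M).$$

*Proof.* Let $\psi(x,y)=x\log\frac{x+y}x+y\log\frac{x+y}y$. This function is increasing, concave, and homogeneous, and hence superadditive. It satisfies
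$$\psi(x,y)\le x+y\qquad\text{and}\qquad x\log\frac yx\le\psi(x,y)\le x\log\frac{e(x+y)}x .$$

For an internal node $u$, let $u^-$ be a child with at most half of its leaves, and let $u^+$ be the other child. Put $p_u=\Pr[W\in u^-]$ and $q_u=\Pr[W\in u^+]$. A root-to-leaf path enters at most $\log M$ children of the form $u^-$, so $\sum_u p_u\le\log M$. By the chain rule, $\mathsf H(W)=\sum_u\psi(p_u,q_u)$, and
$$\sum_i\mathsf H(W\mid v_i)=\sum_{u,i,v}\psi\big(\Pr[v_i=v,\,W\in u^-],\ \Pr[v_i=v,\,W\in u^+]\big).$$

Keep only the terms in which $v$ occurs in both children, as the others vanish. Call an argument of such a term *minor* if $v$ is not wide in the corresponding child. Moving from this child to $u$ strictly increases the number of leaves in which $v$ occurs. So each outcome contributes to at most 3 minor arguments for each $i$, and *the minor arguments sum to at most 9*. There are three cases.

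- Case 1: $v$ is wide in neither child. These terms sum to at most 9.

- Case 2: $v$ is wide only in $u^-$. The first arguments sum to at most $3\log M$, and the second arguments are minor. These terms sum to at most $\psi(3\log M,9)=O(\log\log M)$.

- Case 3: $v$ is wide in $u^+$. Fix $u$. By hypothesis, the events in the first arguments of these terms are disjoint. Among the terms where $v$ is wide in both children, so are the events in the second arguments. Let $x_u$ be the sum of the minor first arguments. Then the terms at $u$ sum to at most $\psi(p_u-x_u,q_u)+\psi(x_u,3q_u)$. Concavity and the bounds above give
$$\psi(p_u-x_u,q_u)\le\psi(p_u,q_u)-x_u\log\frac{p_u+q_u}{p_u},$$
$$\psi(x_u,3q_u)\le x_u\log\frac{p_u+q_u}{p_u}+x_u\log(3e)+\psi(x_u,p_u).$$
Summing over $u$ yields at most $\mathsf H(W)+9\log(3e)+\psi(9,\log M)$.

Since $\mathsf H(W)\le\log M$, the lemma follows. ∎

### 2.3 Divide-and-Conquer for Stacks

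For a stack with $n_i$ vertices in class $i$, write $\Phi=n_1n_2n_3$. Edge-disjointness alone bounds the number of triangles by $\Phi^{2/3}$. We now lower the exponent to nearly $1/2$.

**Lemma 5.** *Fix $\theta>1/2$. A $D$-gapped $\delta$-stack with $D\ge1$ and $\delta\le1/(300D)$ has $N=O(\Phi^\theta)$ triangles.*

*Proof.* For $j=2,1,0$ in turn, we prove that $N\le C_j\Phi^\theta$ whenever $j$ designated classes are sequential.

Let $j=2$, with classes 1 and 2 sequential and $n_1\ge n_2$. Consecutive triangles differ in one of these two classes, so $N\le2n_1$. Also $N\le n_2n_3$. Hence $N\le\sqrt{2\Phi}$.

For $j<2$ we use induction on $N$. Let $m$ be a large constant depending only on $\theta$. Taking $C_j\ge m$, we may assume $N\ge m$. Build the tree of Lemma 3, and regard the vertices as labels. We set aside two kinds of triangles.

- *Triangles with a vertex of a designated class that occurs in several leaves.* There are $O(m)$ such vertices, since these classes are sequential. By edge-disjointness, any vertex is in at most $\sqrt\Phi$ triangles. So there are $O(m\sqrt\Phi)$ such triangles.

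- *Other triangles $\tau$ with two vertices that are wide in some node $u$ not containing $\tau$.* Each of these two vertices occurs in at least 3 leaves of the core of $u$, and neither is in a designated class. Say that $\tau$ comes after $u$; the other case is symmetric. Call the two vertices $a$ and $b$, so that the first leaf $W_0$ of the core containing $b$ is no later than the first one containing $a$. Let $W_1,W_2$ be the second and third leaves of the core containing $a$.

  Group these triangles by $u$, by the side of $u$ on which they lie, by the classes of $a$ and $b$, and by $W_0,W_1,W_2$. There are $O(m^4)$ groups. Since the core is isolated, each group satisfies the hypotheses on $Z$ in Lemma 2, and so has $j+1$ sequential classes. Thus there are $O(m^4)C_{j+1}\Phi^\theta$ such triangles.

If at least $N/2$ triangles are set aside, we are done, provided that $C_j$ is large enough.

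Otherwise, choose one of the remaining triangles uniformly at random. Let $W$ be its leaf and $v_1,v_2,v_3$ its vertices. Put $Y_i=\log(1/\Pr[W\mid v_i])\ge0$. By Lemma 4,
$$\mathbb E[Y_1+Y_2+Y_3]\le L:=\log m+O(\log\log m).$$
By Markov's inequality, $Y_1+Y_2+Y_3\le L+1$ with probability at least $1/(L+1)$. Among these outcomes, fix the most frequent value of the triple $d_i=2^{\lceil Y_i\rceil}$.

We obtain a set $\mathcal G$ of at least $N/\log^{O(1)}m$ triangles, with $d_1d_2d_3\le m\log^{O(1)}m$. Within $\mathcal G$, each class-$i$ vertex occurs in at most $d_i$ leaves, since each such leaf has conditional probability at least $1/d_i$.

Let $N_W$ and $\Phi_W$ be the parameters of the stack $\mathcal G\cap W$. By Hölder's inequality,
$$\sum_W\Phi_W^{1/3}\le(d_1d_2d_3\,\Phi)^{1/3}.$$
We have $N_W\le2N/m<N$, so $N_W\le C_j\Phi_W^\theta$ by induction. With $\alpha=1/(3\theta)<1$,
$$\frac N{\log^{O(1)}m}\ \le\ \sum_W N_W^{1-\alpha}N_W^{\alpha}\ \le\ (2N/m)^{1-\alpha}\,C_j^\alpha\,(m\Phi)^{1/3}\log^{O(1)}m .$$
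Solving for $N$ gives $N\le m^{1-2\theta}(\log^{O(1)}m)\,C_j\Phi^\theta$. For large $m$, this is at most $C_j\Phi^\theta$. ∎

### 2.4 Generalizing to All Delaunay Triangles

**Theorem 6.** *If $P$ is a set of $n$ points in $\mathbb R^3$ with spread $\Delta$, then $\nu(P)=O(n^{3/2+\varepsilon}\sqrt{\log\Delta})$.*

*Proof.* Put $D=128/\varepsilon$ and $\delta=\min\{\delta_0,1/(300D)\}$.

First consider any $\delta$-stack with $N$ triangles on at most $n$ vertices, and apply Fact A to the values $s(\tau)$. Any values $x_1<\dots<x_k$ in the resulting subset satisfy
$$x_k-x_1\le\max_i u(x_i,x_{i+1})\le D\max_i(x_{i+1}-x_i).$$
So the subset is $D$-gapped, and Lemma 5 gives $N^{1-\varepsilon}=O(\Phi^{1/2+\varepsilon})$. As $N\le n^2$ and $\Phi\le n^3$,
$$N=O(n^{5\varepsilon}\sqrt\Phi). \tag{2}$$

Now take a family of edge-disjoint Delaunay triangles. For each triangle $abc$, fix a ball with $a,b,c$ on its boundary and all other sites strictly outside. Let $ab$ be a shortest edge, with length in $[2^j,2^{j+1})$. There are $O(\log\Delta)$ possible values of $j$. Group the triangles by $j$ and by the cubes containing $a$ and $b$ in a grid of side $2^j/10$. Let $A$ and $B$ be the sets of sites in the two cubes of a group.

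Translate the first cube to the origin and scale by $2^{-j}$. The three vertices of any triangle in the group now have pairwise distances $\Omega(1)$ in the chordal metric on $\mathbb R^3\cup\{\infty\}$. The configurations consisting of three points with this separation, and a closed spherical cap having them on its boundary, form a fixed compact set.

Each such configuration is mapped by some Möbius transformation to $e_1,e_2,e_3$ and the unit ball. The same transformation maps all nearby configurations to points within $\delta$ of $e_1,e_2,e_3$ and a ball centered within $\delta$ of the origin. By compactness, $O(1)$ transformations suffice for all configurations. They preserve incidence and emptiness, so the group splits into $O(1)$ parts, each of which is mapped, vertex by vertex, to a $\delta$-stack. By (2), the group has $O(n^{1/2+5\varepsilon}\sqrt{|A||B|})$ triangles.

It remains to sum over the groups. For each $j$, a cube takes part in $O(1)$ groups. The neighborhoods of radius $2^j/10$ of the two cubes of a group are disjoint. Our bound is symmetric, so we may let $A$ belong to the cube whose neighborhood has fewer sites.

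For $p\in A$, the ball of radius $2^{j+2}$ about $p$ contains both neighborhoods. It therefore has at least twice as many sites as the ball of radius $2^{j-4}$ about $p$. For a fixed $p$, this can happen for only $O(\log n)$ values of $j$. Thus $\sum|A|=O(n\log n)$, while $\sum|B|=O(n\log\Delta)$. By the Cauchy–Schwarz inequality,
$$\sum\sqrt{|A||B|}=O\big(n\sqrt{\log n\log\Delta}\big),$$
and the theorem follows. ∎

## 3 Implicit Construction

In this section, we turn a bound on $\nu(P)$ into an algorithm.

Let $T(t)$ consist of the projections of the Delaunay simplices whose dual Voronoi faces meet the plane $z=t$. We call $t$ the *time*. The section of the Voronoi diagram by this plane is a power diagram, and $T(t)$ is its dual planar triangulation.

We recall the standard properties of this sweep. Initially, $T$ is the projection of the lower convex hull of $P$, and its boundary never changes. At each Voronoi vertex there is a *flip*, which replaces the lower facets of the dual tetrahedron by its upper facets. A flip inserts a site, deletes a site, or exchanges the diagonals of a quadrilateral. Flips correspond bijectively to Delaunay tetrahedra. Since Voronoi faces are convex, every simplex is present during a single time interval.

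### 3.1 Covering All Triangles by Heavy Edges

Declare all initial edges *heavy*. A newly created edge is *light*. After each flip, as long as some triangle has no heavy edge, choose one by a fixed rule and declare its three edges heavy. They stay heavy until they disappear.

Call a triangle *plain* if it has exactly one heavy edge. Its *name* is that edge, together with the side on which the triangle lies. Call a flip *special* if it

- inserts or deletes a site,
- removes a heavy edge, or
- destroys or creates a triangle with at least two edges that are already heavy.

All other flips are *ordinary*.

**Lemma 7.** *The total number of heavy edges and of special flips is $O(n+\nu(P))$. An ordinary flip takes place in a quadrilateral with two opposite heavy sides $e,e'$ and two light sides. It exchanges the order of the two names between the light sides, it creates no heavy edge, and its tetrahedron is $e\cup e'$.*

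*Proof.* The chosen triangles are edge-disjoint, so there are at most $3n+3\nu(P)$ heavy edges.

Two heavy edges of a triangle are consecutive in the cyclic order of the current heavy edges around their common site. Adding or removing a heavy edge creates $O(1)$ consecutive pairs. So only $O(n+\nu(P))$ triangles ever have two heavy edges. Each simplex appears and disappears at most once, which bounds the number of special flips.

An ordinary flip replaces plain triangles $pqr,pqs$, with $pq$ light, by $prs,qrs$. Neither new triangle has two heavy edges. So, up to symmetry, the heavy edges are $e=pr$ and $e'=qs$. The triangle on $e$ contains the light side $qr$ before the flip and the light side $ps$ after it. The triangle on $e'$ does the opposite. Both new triangles are plain. ∎

### 3.2 Recording Flips by Chord Diagrams

Plain triangles form strips, glued along light edges, and ordinary flips only permute the names within a strip. We cut the strips into short pieces at random and watch only the ends of the pieces.

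**Theorem 8.** *Suppose we are given $h$ with $n\le h\le n^2$ and $\nu(P)=O(h)$. In $O(n^{1+\varepsilon}\sqrt h)$ expected time, we can compute a list of $O(n\sqrt h\log n)$ tetrahedra and $O(h)$ chord diagrams with $O((n/\sqrt h)\log n)$ chords each, satisfying the following property:*

> *The listed and represented tetrahedra are exactly the Delaunay tetrahedra of $P$, and each appears once.*

*Proof.* Put $k=\lceil n/\sqrt h\rceil$ and $K=\lceil ck\log n\rceil$ for a large constant $c$. Mark each site independently with probability $1/k$, and restart if more than $4n/k$ are marked. Compute the Voronoi cell of each marked site in $O(n\log n)$ time.

*Walls and corridors.* A triangle is a *wall* if it is not plain, or if its heavy edge has a marked endpoint. Form a graph on the light edges, in which every non-wall triangle joins its two light edges. The components of this graph are the *corridors*. Boundary edges are heavy, so a corridor is either a cycle or a path with a wall at each end. A path may contain no triangle.

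With high probability, no corridor ever has more than $K$ triangles. Indeed, the heavy edges do not depend on the marks. Over the whole sweep, there are $O(n^3)$ sequences of $K$ consecutive plain triangles. Such a sequence has at least $K/2$ distinct heavy edges, which by planarity have at least $K/6$ endpoints. The probability that none of these is marked is at most $e^{-K/(6k)}$. We restart if a corridor becomes too long.

An ordinary flip of two non-walls is *hidden*. We process all other flips in time order and put their tetrahedra in the list. There are $O(h)$ special flips. The other processed flips involve a marked site, so there are $O(n^2/k)$ of them.

*Predicting flips.* We store the current walls, and the current heavy edges in cyclic order around each site. A priority queue holds the following future events:

1. the appearance and disappearance of each site;
2. the disappearance of each heavy edge;
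3. the appearance of the triangle $pqr$, if it ever appears, for each pair of heavy edges $pq,pr$ that becomes consecutive around $p$;
4. the disappearance of each wall.

These events are exactly the non-hidden flips. In particular, suppose a flip creates a triangle with two heavy edges. Either these edges were already consecutive, or the flip removes a heavy edge between them.

The disappearance of a plain wall is read from the cell of a marked site. The other $O(h)$ events are found by queries to the polyhedron
$$\{(x,w)\in\mathbb R^3\times\mathbb R:\ w\ge2p\cdot x-|p|^2\text{ for all }p\in P\}.$$
Given at most three sites, minimize the sum of their slacks, breaking ties by the smallest or largest height of $x$. The minimum is zero exactly when the sites form a Delaunay simplex. A finite optimum then gives the time and the tetrahedron of its appearance or disappearance. By Fact B with $S=(nh)^{2/3}$, all queries take $O(n^\varepsilon(nh)^{2/3})$ time.

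*Records.* We do not maintain the order within a corridor. Instead, each corridor has a *record*. It holds the sequence of triangles at the time the record was opened, and a log of the triangles that have since entered or left at either end. The current names in the corridor, and the walls at its ends, point to the record. When the log reaches $K$ entries, we close the record and open a new one.

To close a record at time $t$, let $R$ be the set of $O(K)$ vertices of the triangles it mentions. Hidden flips introduce no new vertices, so all current triangles of the corridor have their vertices in $R$. They therefore also belong to the planar triangulation defined by $R$ alone at time $t$. We compute that triangulation in $O(K\log K)$ time and look up the current names in it. This recovers the triangles of the corridor and their order. Times just before or after a flip are handled symbolically.

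*Processing flips.* There are three cases.

- Case 1: an ordinary flip of a wall and a non-wall. One name leaves the corridor on one side of the wall and enters the corridor on the other side. We make two log entries and update the wall.

- Case 2: an ordinary flip of two walls. We update the two walls and their pointers.

- Case 3: a special flip. We close the $O(1)$ corridors that contain a light edge of a destroyed triangle. We then perform the flip and the declarations of heavy edges. A newly heavy edge is either new or an edge of a destroyed triangle. So every affected triangle is now known explicitly, and we can open records for the $O(1)$ resulting corridors.

At the end we close all records. The number of records is $O(h+n^2/(kK))=O(h)$.

*Extracting the diagrams.* Draw the history of a path record in a rectangle, with position horizontal and time vertical. Each stay of a name in the corridor is a curve. It starts on the bottom or on a side, and ends on the top or on a side. The opening order, the log, and the closing order determine the cyclic order of all endpoints.

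By Lemma 7, the crossings of these curves are exactly the hidden flips of the record. Two curves cross at most once, because a crossing of curves with heavy edges $e,e'$ is the unique flip with tetrahedron $e\cup e'$. Hence two curves cross if and only if their endpoints alternate around the rectangle. So the endpoints form the required chord diagram, with $O(K)$ chords.

For a cyclic corridor, the set of names is fixed throughout the record. Choose one name, and compute the Voronoi face of its heavy edge with respect to $R$, in $O(K\log K)$ time. This gives the at most $K$ flips of that name during the record, which we add to the list. Cutting the cycle at this name turns its flips into exits and entries, and reduces to the previous case.

The total expected time is
$$O\big((n^2/k+hK)\log n+n^\varepsilon(nh)^{2/3}\big)=O(n^{1+\varepsilon}\sqrt h),$$
since $h\le n^2$. ∎

### 3.3 Counting and Optimization

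**Corollary 9.** *Given $n$ points in $\mathbb R^3$ with spread $\Delta$, we can compute the description in Theorem 8 and count the Delaunay tetrahedra in $O(n^{7/4+\varepsilon}\log^{1/4}\Delta)$ expected time. We can maximize a semialgebraic measure of constant complexity over them in $O(n^{27/14+\varepsilon}\log^{1/14}\Delta)$ expected time.*

*Proof.* Estimate $\min\{n,\log\Delta\}$ within a constant factor, from a closest pair and a bounding box, in $O(n\log n)$ time. By Theorem 6, we may take $h=\Theta(\min\{n^2,n^{3/2+\varepsilon}\sqrt{\log\Delta}\})$ in Theorem 8. The crossings among $K$ chords can be counted in $O(K\log K)$ time. This proves the first statement.

For the second, evaluate $\varphi$ on the list and treat each diagram separately. Two chords cross when their endpoint ranks satisfy an orthogonal range condition. So a two-dimensional range tree partitions the crossing pairs into complete bipartite graphs of total vertex size $O(K\log^2K)$.

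A label is a point of $\mathbb R^6$, and for a threshold $r$ the relation $\varphi(e\cup e')>r$ is semialgebraic of constant complexity. By Fact C, we can decide in $O(K^{12/7+\varepsilon})$ time whether some crossing pair exceeds $r$. The maximum over pairs from two sets of chords is the maximum of four subproblems of half the size. Hence Chan's randomized technique [4] finds it within the same expected time.

Over all diagrams, the cost is
$$O\big(h\,(n/\sqrt h)^{12/7}\,n^\varepsilon\big)=O(n^{12/7+\varepsilon}h^{1/7}).$$
This dominates the construction time, and substituting $h$ gives the stated bound. ∎

The measure may also impose a constraint, by taking a fixed low value on the tetrahedra that violate it. Here is one example.

**Corollary 10.** *Given also a box, we can find a largest ball that is centered in the box and has no site in its interior, in $O(n^{27/14+\varepsilon}\log^{1/14}\Delta)$ expected time.*

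*Proof.* The distance to the nearest site is convex on each Voronoi cell. So some optimal center is a Voronoi vertex or lies on the boundary of the box. Corollary 9 finds the best Voronoi vertex in the box. On each of the six facets, the Voronoi diagram restricts to a planar power diagram, which can be built and searched in $O(n\log n)$ time. ∎

## 4 Final Remarks

The spread enters the argument only once, in the estimate $\sum|B|=O(n\log\Delta)$ in the proof of Theorem 6. We have not been able to remove it. The remaining case consists of triangles whose vertices lie at three nested scales, with the middle scale taking nearly $n$ different values. Any bound $\nu(P)=O(n^{2-\gamma})$ for all point sets would, through Theorem 8, make both algorithms truly subquadratic with no assumption on the spread.

We also do not know whether the exponent $3/2$ in Theorem 6 is tight, or whether the theorem extends to power diagrams. Both Lemma 1 and the Möbius transformations use the fact that the sites are unweighted.

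## References

[1] P. K. Agarwal, B. Aronov, E. Ezra, M. J. Katz, and M. Sharir. Intersection queries for flat semi-algebraic objects in three dimensions and related problems. arXiv:2203.10241.

[2] P. B. Callahan and S. R. Kosaraju. A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. *J. ACM*, 42, 1995.

[3] T. M. Chan. Fixed-dimensional linear programming queries made easy. In *Proc. 12th SoCG*, 1996.

[4] T. M. Chan. Geometric applications of a randomized optimization technique. *Discrete Comput. Geom.*, 22, 1999.

[5] T. M. Chan and I. M. Hair. Convex polygon containment: Improving quadratic to near linear time. In *Proc. 40th SoCG*, 2024.

[6] T. M. Chan, J. Snoeyink, and C.-K. Yap. Primal dividing and dual pruning: Output-sensitive construction of four-dimensional polytopes and three-dimensional Voronoi diagrams. *Discrete Comput. Geom.*, 18, 1997.

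[7] B. Chazelle. An optimal convex hull algorithm in any fixed dimension. *Discrete Comput. Geom.*, 10, 1993.

[8] K. Cheng, G. Mo, and H. Ding. Euclidean minimum spanning trees in three dimensions in near-linear time. arXiv:2612.39536, 2026.

[9] J. Erickson. Nice point sets can have nasty Delaunay triangulations. *Discrete Comput. Geom.*, 30, 2003.

[10] J. Erickson. Dense point sets have sparse Delaunay triangulations. *Discrete Comput. Geom.*, 33, 2005.

[11] J. Erickson and A. Nayyeri. Tracing compressed curves in triangulated surfaces. *Discrete Comput. Geom.*, 49, 2013.

[12] J. Matoušek. Linear optimization queries. *J. Algorithms*, 14, 1993.

[13] M. Mendel and A. Naor. Ramsey partitions and proximity data structures. *J. Eur. Math. Soc.*, 9, 2007.

[14] R. Seidel. Constructing higher-dimensional convex hulls at logarithmic cost per face. In *Proc. 18th STOC*, 1986.

[15] G. T. Toussaint. Computing largest empty circles with location constraints. *Int. J. Comput. Inf. Sci.*, 12, 1983.
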